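\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=0.2em,topsep=0.4em,parsep=0.1em}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PrL}{\mathrm{Pr}^{L,\kappa}}
\newcommand{\kPr}[1]{{#1}\mathrm{Pr}^{\kappa}_{\mathrm{st}}}
\newcommand{\lPr}[1]{{#1}\mathrm{Pr}^{\lambda}_{\mathrm{st}}}
\newcommand{\M}{\mathsf{Mot}}
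\newcommand{\Mloc}{\mathrm{Mot}^{\mathrm{loc}}}
\newcommand{\PrHom}{\mathcal{H}\!om}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Calk}{\operatorname{Calk}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\StRing}{\operatorname{StRing}}
\newcommand{\one}{\mathbf 1}
\newcommand{\KK}{\mathbb K}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{Higher Localizing Motives and Higher Nonconnective K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

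\begin{document}
\maketitle

\begin{abstract}
We construct localizing motives of presentable stable
$(\infty,n)$-categories, without a compact generation hypothesis.
The construction contains Matsukawa's higher additive motives as a special
case, and it recovers the localizing motives of Blumberg--Gepner--Tabuada and
Efimov at the first level. We characterize higher Verdier sequences
intrinsically and classify them by idempotents. We then compute the Hom
objects between the motives of any two objects. At higher levels they are
lower localizing motives. At the first level they are given by a colimit of
K-theory spectra along iterated Calkin objects, and no fixed stage of this
colimit suffices in general. As applications, we obtain a nonconnective
K-theory endofunctor on stable Stefanich rings and a Chern character at every
height.
\end{abstract}

\section{Introduction}

Blumberg, Gepner, and Tabuada characterized connective and nonconnective
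K-theory by means of additive and localizing motives \citep{BGT}. The additive
half of this theory was categorified by Mazel-Gee and Stern \citep{MGS}, and
extended to compactly generated stable $(\infty,n)$-categories by Matsukawa
\citep{Mat}. Matsukawa leaves the localizing half open, and identifies an
intrinsic notion of higher Verdier exactness as the missing ingredient
\citep[Section~8.3]{Mat}. The same section asks for higher Chern characters
that retain noninvertible morphisms. In this paper, we construct the
localizing theory and its Chern characters.

For a regular cardinal $\kappa$, we work in the tower
\[
 \kPr0=\Sp,\qquad \kPr{(r+1)}=\Mod_{\kPr r}(\PrL).
\]
The case $\kappa=\omega$ is the setting of \citep{Mat}. As $\kappa$ grows, these
towers exhaust the presentable stable higher categories of Stefanich
\citep{Stefanich,Aoki}.

For uncountable $\kappa$, the definition of \citep{Mat} gives zero
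(Proposition~\ref{prop:vanishing}). We keep its exact sequences and restrict
the functoriality of the invariants. Let $A\in\kPr{(n+1)}$. A
\emph{saturated $n$-category} $C$ in $A$ consists of a suitably closed class of
objects, the left adjoint morphisms between them, the left adjoint
$2$-morphisms between those, and so on (Definition~\ref{def:saturated}). Every
$A$ contains a canonical one, $A^{\at}$, on its atomic objects. A symmetric
monoidal $A$ also contains $A^{\dbl}$, on its dualizable objects.

A \emph{Verdier sequence} of $C$ is an exact sequence of $A$ with middle term
in $C$. Equivalently, it is the cofiber sequence of a fully faithful morphism
of $C$ that is right adjunctible $n$ times
(Corollary~\ref{cor:intrinsic}). The Verdier sequences with middle term $b$ are
classified by the $\kappa$-compact idempotents of a stable
$\mathbb E_n$-monoidal category $Z(b)$ (Theorem~\ref{thm:classification}). A
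\emph{localizing invariant} is an $n$-functor on $C$ that preserves zero and
takes Verdier sequences to exact sequences. We write $\Loc_n(C,E)$ for the
category of those with values in $E$.

\begin{theorem}[Localizing motives; Theorem~\ref{thm:universal}]
\label{thm:main}
Let $\kappa$ and $\lambda$ be regular cardinals, with $\kappa$ uncountable. Let
$n\geq1$, let $A\in\kPr{(n+1)}$, and let $C$ be a saturated $n$-category in
$A$. There exist $\M_n(C)\in\lPr n$ and a localizing invariant
$U:C\to\M_n(C)$ such that
\[
 \Fun^L_{\lPr{(n-1)}}(\M_n(C),E)\simeq\Loc_n(C,E)
\]
for every presentable $\lPr{(n-1)}$-module $E$.
\end{theorem}

We prove this for a wider class of \emph{admissible} $n$-categories $C$ and for
every $\kappa$. When $\kappa=\lambda=\omega$ and $C$ consists of all compact
cells, $\M_n(C)$ is the additive motive of \citep[Theorem~1.1]{Mat}.

Our second result computes the Hom objects. For $n\geq2$, the morphisms
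$c\to a$ in $C$ form a saturated $(n-1)$-category $C(c,a)$. For $n=1$, they are
the objects of a small stable category $\hom^L(c,a)$, and $C$ has an intrinsic
Calkin construction.

\begin{theorem}[Mapping objects; Theorems~\ref{thm:universal},
\ref{thm:height-one}, and~\ref{thm:sharp}]\label{thm:intro-mapping}
For every $C$ as above and all $c,a\in C$,
\begin{align*}
 \map_{\M_1(C)}(Uc,Ua)
 &\simeq\colim_m\Sigma^{-m}K\bigl(\hom^L(c,\Calk^ma)\bigr)&&(n=1),\\
 \PrHom_{\M_n(C)}(Uc,Ua)&\simeq\M_{n-1}(C(c,a))&&(n\geq2).
\end{align*}
For every $d$, there is an example with $n=1$ in which $\hom^L(c,\Calk^ma)=0$
for all $m<d$, while $\map(Uc,Ua)\neq0$.
\end{theorem}

Colimits of this shape go back to Cisinski--Tabuada \citep{CT} and
\citep[Section~9]{BGT}, for dg categories and small stable categories. Over a
rigid base, Efimov proved sharper formulas with at most two Calkin steps
\citep{EfRig}. Ramzi, Sosnilo, and Winges described motives as a Dwyer--Kan
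localization, also over a general commutative base \citep{RSW}. Our formula
applies to any presentable stable $2$-category, and the last assertion shows
that Efimov's bound does not extend to this generality. Over a rigid base our
motives recover his (Proposition~\ref{prop:rigid}).

Finally, write $\StRing^\kappa$ for the category of Stefanich rings in the tower
$\kPr\bullet$. For $\kappa=\aleph_1$, these are the stable Stefanich rings of
\citep{Scholze}.

\begin{theorem}[K-theory of Stefanich rings; Theorem~\ref{thm:stefanich}]
\label{thm:intro-stefanich}
For uncountable $\kappa=\lambda$, there is a functor
\[
 \KK_{\mathrm{St}}:\StRing^\kappa\longrightarrow\StRing^\kappa,\qquad
 \KK_{\mathrm{St}}(\mathbf R)_n=\M_n(R_{n+1}^{\dbl})\quad(n\geq1).
\]
For every $n\geq1$, traces induce a natural symmetric monoidal functor
\[
 \operatorname{ch}_n:\KK_{\mathrm{St}}(\mathbf R)_n\longrightarrow\Fun(BS^1,R_n).
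\]
\end{theorem}

The higher traces used here are those of Hoyois, Scherotzke, and Sibilla
\citep{HSS}. They proved a localization theorem for traces in $2$-categories
and asked for its higher form. Theorem~\ref{thm:trace} gives one in the
presentable stable setting.

The paper is organized as follows. Section~\ref{sec:exact} defines Verdier
sequences and localizing invariants. Section~\ref{sec:universal} classifies
exact sequences. Section~\ref{sec:motives} constructs the motives and treats
traces. Section~\ref{sec:mapping} proves the mapping formula at the first level
and compares with known theories. Sections~\ref{sec:k} and~\ref{sec:stefanich}
treat higher K-theory and Stefanich rings.

\section*{Notations and assumptions}

Categories are $(\infty,1)$-categories, $n$-categories are
$(\infty,n)$-categories, and subcategories are replete. The letters
$\kappa,\lambda$ denote infinite regular cardinals, and $A^\kappa$ is the full
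subcategory of $\kappa$-compact objects. The category $\PrL$ consists of
$\kappa$-compactly generated presentable categories and left adjoints
preserving $\kappa$-compact objects. The unit of $\kPr r$ is $\one_r$.

For a small idempotent-complete stable category, $K$ is connective and $\KK$ is
nonconnective K-theory. Quotients of such categories are idempotent completed,
and $\KK$ takes the resulting Karoubi sequences to cofiber sequences
\citep{BGT}.

We use the following foundational results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $\kPr r$ is a commutative algebra in $\PrL$. For
uncountable $\kappa$, the $\kappa$-small limits of $\PrL$ are limits of
underlying categories \citep[Sections~2.1 and~3.1]{Aoki}.
\item\label{F2} Taking right modules is a fully faithful symmetric monoidal
functor from algebras in $\kPr r$ to pairs $(A,b)$ with $A\in\kPr{(r+1)}$ and
$b\in A^\kappa$. Its right adjoint takes the endomorphism algebra of $b$
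\citep[Section~4.8.5]{HA}.
\item\label{F3} Enriched presheaves give a symmetric monoidal functor $\PSh$ from
small $\lPr r$-enriched categories to $\lPr{(r+1)}$, left adjoint to
$E\mapsto E^\lambda$. The Yoneda embedding is fully faithful. For every
presentable $\lPr r$-module $E$, it identifies linear left adjoints
$\PSh(D)\to E$ with enriched functors $D\to E$ \citep{Heine,RZ}.
\end{enumerate}

\section{Exact sequences and localizing functors}\label{sec:exact}

\subsection{Modules and their cells}

A \emph{module of height $s\geq1$} is a presentable module $A$ over
$\kPr{(s-1)}$, for example an object of $\kPr s$. A \emph{linear functor} is a
colimit-preserving map of modules. We write $\odot$ for the action and
$\PrHom_A(x,-)$ for the right adjoint of $-\odot x$.

Let $s\geq2$. Then $\PrHom_A(x,y)$ is a module of height $s-1$, composition is
bilinear, and linear functors induce linear functors on Homs. We regard $A$ as
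an $s$-category by recursion: the morphisms $x\to y$ form the full
sub-$(s-1)$-category of $\kappa$-compact objects of $\PrHom_A(x,y)$. Its
underlying category
\[
 \hom(x,y)=\PrHom_A(x,y)^\kappa
\]
is pointed, has $\kappa$-small colimits, and has core $\Map_A(x,y)$. For
$A=\Mod_R(\PrL)$, it is the usual category of $R$-linear left adjoints
preserving $\kappa$-compact objects.

Adjunctions in $A$ are taken in the underlying $2$-category. They can be
detected in its homotopy $2$-category \citep{RV}. An \emph{embedding} is a left
adjoint with invertible unit. A \emph{projection} is a left adjoint with
invertible counit. If $i:a\to b$ is an embedding with counit $\varepsilon$, and
$p:b\to c$ is a projection with unit $\eta$, then composition gives equivalences
\begin{equation}\label{eq:images}
\begin{aligned}
 \hom(t,a)&\simeq\{f\in\hom(t,b)\mid \varepsilon f\text{ is invertible}\},\\
 \hom(c,t)&\simeq\{f\in\hom(b,t)\mid f\eta\text{ is invertible}\}.
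\end{aligned}
\end{equation}
By the Yoneda lemma, $\varepsilon$ determines $i$ and $\eta$ determines $p$, up to
equivalence.

\subsection{Exact sequences}

The following is the definition of \citep{MGS} and \citep[Section~2.2]{Mat},
read in the tower $\kPr\bullet$.

\begin{definition}\label{def:exact}
In a module of height one, an \emph{exact sequence} is a cofiber square with
zero corner. In a module $A$ of height $s\geq2$, a pair
$a\xrightarrow{i}b\xrightarrow{p}c$ is \emph{exact} if $i$ is an embedding with
right adjoint $r$, $p$ is a projection with right adjoint $j$, $pi\simeq0$, and
the \emph{central sequence}
\[
 ir\xrightarrow{\varepsilon}1_b\xrightarrow{\eta}jp
\]
is exact in $\PrHom_A(b,b)$.
\end{definition}

The space $\Map(ir,jp)\simeq\Map(pir,p)$ is contractible, so the central
sequence has a unique nullhomotopy. Thus exactness is a property of $(i,p)$ when
$s\geq2$. The nullhomotopy of $pi$ is also unique, since it is an equivalence of
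zero objects of $\hom(a,c)$. By induction, linear functors preserve exact
sequences. This applies in particular to composition with a fixed morphism.

\begin{lemma}\label{lem:basic}
Let $a\xrightarrow{i}b\xrightarrow{p}c$ be exact. If $a=0$, then $p$ is
invertible. If $c=0$, then $i$ is invertible. In all cases, the sequence is a
fiber and a cofiber sequence.
\end{lemma}

\begin{proof}
This is clear at height one. At greater height, $a=0$ gives $ir=0$. Then $\eta$
is invertible by induction, and hence so is $p$. The case $c=0$ is similar. If
$f:b\to t$ satisfies $fi=0$, the first assertion applied to
$fir\to f\to fjp$ shows that $f\eta$ is invertible. By \eqref{eq:images},
$\hom(c,t)$ is the kernel of precomposition with $i$. Dually, $\hom(t,a)$ is the
kernel of postcomposition with $p$.
\end{proof}

\subsection{Left adjoints and saturated classes}

In this subsection, $\kappa$ is uncountable and $A\in\kPr s$ with $s\geq2$.
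Objects of $A$ are $\kappa$-compact unless stated otherwise. For $f:x\to y$,
write $f^*:\PrHom_A(y,t)\to\PrHom_A(x,t)$ for precomposition. For $h:t\to t'$,
write $h^!$ for the right adjoint of the postcomposition functor
$h_*:\PrHom_A(x,t)\to\PrHom_A(x,t')$.

\begin{lemma}\label{lem:criterion}
A morphism $f:x\to y$ is a left adjoint if and only if $f^*$ preserves limits for
every $t$, and the mate $f^*h^!\to h^!f^*$ is invertible for every $h$.
\end{lemma}

\begin{proof}
By the adjoint functor theorem and passage to left adjoints, the conditions say
that each $f^*$ has a left adjoint $f_!$, and that $f_!$ commutes with every
$h_*$. If $f\dashv r$, this holds with $f_!=r^*$. Conversely, $f_!$ preserves
$\kappa$-compact objects, because $f^*$ preserves colimits. So $r=f_!(1_x)$ is a
morphism $y\to x$. The unit $1_x\to rf$ exhibits $r$ as a left Kan extension of
$1_x$ along $f$ that is preserved by every $h$. In any $2$-category, this implies
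$f\dashv r$.
\end{proof}

For dualizable categories, the next lemma is well known
\citep{EfK,RamziDual}. The proof of its last part follows
\citep[Section~2]{RSW}.

\begin{lemma}\label{lem:colimits}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $u_k:x_k\to y$ be left adjoints such that the $u_k^*$ are jointly
conservative for every $t$. If $g:y\to z$ is a morphism and every $gu_k$ is a
left adjoint, then $g$ is a left adjoint.
\item Let $y$ be the colimit in $A$ of a $\kappa$-small diagram $(x_k)$ of left
adjoints. The structure maps $u_k:x_k\to y$ satisfy the hypothesis of~(1).
\item The pushout of an embedding along a left adjoint is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
The comparison maps of Lemma~\ref{lem:criterion} for $g$ become invertible after
applying every $u_k^*$. This proves~(1).

By \ref{F1}, $\PrHom_A(y,t)=\lim_k\PrHom_A(x_k,t)$ as categories. The transition
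functors commute with limits and with the functors $h^!$. Both operations are
therefore computed componentwise \citep[Corollary~4.7.4.18]{HA}. The projections
are jointly conservative, and Lemma~\ref{lem:criterion} gives~(2).

Let $\bar\imath$ be such a pushout of an embedding $i$. It has a right adjoint
$\bar r$ by~(2). The functor $\bar\imath^*$ is a base change of $i^*$, which has a
fully faithful left adjoint. Hence the left adjoint $\bar r^*$ of $\bar\imath^*$
is fully faithful, and $1\to\bar r\bar\imath$ is invertible.
\end{proof}

A \emph{cover} is a left adjoint $u:x\to y$ such that $u^*$ is conservative for
every $t$. Equivalently, the bar resolution
\begin{equation}\label{eq:bar}
 \bigl|(uu^R)^{\bullet+1}\bigr|\longrightarrow1_y
\end{equation}
is invertible, where $u^R$ is the right adjoint. Indeed, this resolution splits
after applying $u^*$, and if it is invertible, it reconstructs any
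$h\in\PrHom_A(y,t)$ from $hu$. In particular, morphisms of $\kPr s$ preserve
covers. Every projection is a cover.

\begin{definition}\label{def:saturated}
A class $O$ of $\kappa$-compact objects of $A$ is \emph{saturated} if it is closed
under $\kappa$-small coproducts, contains the target of every cover with source
in $O$, and contains the source of every embedding with target in $O$.

Write $s=n+1$. The associated \emph{saturated $n$-category} $C$ has objects $O$.
For $1\leq k\leq n$, its $k$-cells are the left adjoints between its
$(k-1)$-cells.
\end{definition}

This is a sub-$n$-category of $A$. Indeed, left adjoints compose, and whiskering
is a linear functor, so it preserves left adjoints. An object $x$ is
\emph{atomic} if $\PrHom_A(x,-)$ preserves colimits and the coefficient action.

\begin{proposition}\label{prop:saturated}
The following classes are saturated:
\begin{enumerate}[label=(\arabic*)]
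\item the atomic objects of $A$;
\item the dualizable objects of $A$, if $A\in\CAlg(\kPr s)$;
\item the left adjoints $y\to z$, if $A=\PrHom_B(y,z)$ for $\kappa$-compact
objects $y,z$ of some $B\in\kPr{(s+1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three classes consist of $\kappa$-compact objects. Each is defined by the
invertibility of a family of maps $\alpha_x:\Phi(x)\to\Psi(x)$, where $\alpha$ is
a transformation of enriched functors from $A^\kappa$ or its opposite to a module
of height $s$. In~(1) and~(2), the maps are
\begin{gather*}
 \colim_k\PrHom_A(x,t_k)\to\PrHom_A(x,\colim_kt_k),\qquad
 v\otimes\PrHom_A(x,t)\to\PrHom_A(x,v\odot t),\\
 [x,1]\otimes t\to[x,t],
\end{gather*}
for arbitrary $t,t_k\in A$ and coefficients $v$, with $[-,-]$ the internal Hom.
In~(3), they are the maps $(\lim_kg_k)x\to\lim_k(g_kx)$ and
$(h^!g)x\to h^!(gx)$ of Lemma~\ref{lem:criterion}.

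It remains to see that the class of $x$ with $\alpha_x$ invertible is saturated.
Composing with corepresentable enriched functors, we may assume that $\Phi$ and
$\Psi$ are $2$-functors to $\PrL$ that preserve $\kappa$-small colimits in the
categories $\hom(x,x')$. The class is closed under retracts, hence under sources
of embeddings. On a coproduct $\coprod_kx_k$ with inclusions $\iota_k$ and
retractions $\pi_k$, we have $1\simeq\coprod_k\iota_k\pi_k$. Therefore $\Phi$ and
$\Psi$ take this coproduct to a product.

Finally, let $u:x\to x'$ be a cover, with $\alpha_x$ invertible. In either
variance, $u$ and $u^R$ induce an adjunction whose right adjoint is a
colimit-preserving functor $\Phi(x')\to\Phi(x)$. It is conservative by
\eqref{eq:bar}, hence monadic, with monad $\Phi(u^Ru)$. The same holds for $\Psi$.
The transformation $\alpha$ is compatible with both adjunctions and identifies
the monads. Thus $\alpha_{x'}$ is invertible \citep[Corollary~4.7.3.16]{HA}.
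\end{proof}

Parts (1) and (2) define $A^{\at}$ and $A^{\dbl}$. By (3), if $C$ is a saturated
$n$-category and $n\geq2$, then $C(x,y)$ is a saturated $(n-1)$-category in
$\PrHom_A(x,y)$.

\subsection{Localizing functors}

Now let $\kappa$ be arbitrary, $n\geq1$, and $A\in\kPr{(n+1)}$. Let $C$ be a
sub-$n$-category of $A$ whose objects are $\kappa$-compact. A \emph{Verdier
sequence} of $C$ is an exact sequence of $A$ with middle term in $C$.

\begin{definition}\label{def:admissible}
We call $C$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} It contains $0$ and the morphisms $i,p$ of every Verdier
sequence. If $n\geq2$, it also contains their right adjoints $r,j$.
\item\label{A2} If $n\geq2$, every $C(x,y)$ is admissible in $\PrHom_A(x,y)$.
\item\label{A3} If $n\geq2$, every Verdier sequence of $C(x,y)$ is equivalent to
$g\circ\sigma\circ u$, where $u:x\to z$ and $g:z\to y$ belong to $C$, and $\sigma$
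is the central sequence of a Verdier sequence with middle term $z$.
\end{enumerate}
\end{definition}

The exact sequences $0\to x\to x$ and $x\to x\to0$ show that an admissible $C$
contains all zero morphisms.

\begin{definition}\label{def:localizing}
Let $C$ be admissible, and let $E$ be a presentable $\lPr{(n-1)}$-module, regarded
as an $n$-category using $\lambda$. A \emph{localizing invariant} is an
$n$-functor $F:C\to E$ with $F(0)=0$ that takes Verdier sequences to exact
sequences. These functors span a full subcategory $\Loc_n(C,E)$ of the category
of $n$-functors.
\end{definition}

\section{Universal exact sequences}\label{sec:universal}

For $\kappa=\omega$, a module classifying exact sequences is obtained in
\citep[Section~3.2]{Mat} from the adjoint functor theorem. We need to know which
morphisms into and out of such a module are left adjoints, so we construct one
explicitly. The construction iterates the correspondence between idempotents and
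smashing localizations \citep[Section~4.8.2]{HA}. The cardinal $\kappa$ is
arbitrary in this section.

\subsection{The universal modules}

Put
\[
 W_1=\Fun([1]^{\op},\Sp),\qquad W_{s+1}=\Mod_{W_s}(\kPr s),
\]
where $W_1$ carries the Day convolution of $([1],\max)$. Thus
$W_s\in\CAlg(\kPr s)$.

\begin{proposition}\label{prop:ws}
There are exact sequences $w_s=(o_s\to1\to e_s)$ of $\kappa$-compact objects of
$W_s$, with $o_s\otimes e_s=0$, such that the central sequence of $w_{s+1}$ is
$w_s$.
\end{proposition}

\begin{proof}
Let $1\to e_1$ be the Yoneda image of the arrow of $[1]$, and let $o_1$ be its
fiber. Suppose that $w_s$ has been constructed. Tensor it with $o_s$ and with
$e_s$. Lemma~\ref{lem:basic} shows that $o_s\otimes o_s\to o_s$ and
$e_s\to e_s\otimes e_s$ are invertible. Hence $o_s\otimes-$ is a colocalization of
$W_s$ and $e_s\otimes-$ is a localization. Let $o_{s+1}$ and $e_{s+1}$ be their
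images.

These are $W_s$-submodules, generated under colimits by the $\kappa$-compact
objects $o_s\otimes x$ and $e_s\otimes x$ for $x\in W_s^\kappa$. The two inclusions
and the two tensoring functors are $W_s$-linear and preserve colimits and
$\kappa$-compact objects. They give an embedding $o_{s+1}\to W_s$ and a projection
$W_s\to e_{s+1}$ in $W_{s+1}$, with zero composite and central sequence $w_s$. The
outer terms are retracts of the unit, so they are $\kappa$-compact. Their tensor
product is generated as a $W_s$-module by the image of $o_s\otimes e_s=0$.
\end{proof}

\begin{lemma}\label{lem:compact}
The module $W_s$ is a $\kappa$-compact object of $\kPr s$.
\end{lemma}

\begin{proof}
For $s=1$, this follows from $\Map(W_1,N)\simeq\Map([1],N^\kappa)$. Call a map
$B\to B'$ in $\CAlg(\kPr s)$ \emph{principal} if it is the universal $B$-linear
functor inverting one morphism of $B^\kappa$. Then $B'$ is the pushout of a span
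$B\leftarrow W_1\otimes B\to B$, so it is a $\kappa$-compact $B$-module. It is also
an idempotent $B$-algebra. Hence $\Mod_B\to\Mod_{B'}$ universally inverts
$B\to B'$, and is again principal.

The functor $\max:[1]^2\to[1]$ is the localization at the two arrows
$(1,0)\to(1,1)\leftarrow(0,1)$. So $W_1\otimes W_1\to W_1$ is principal, for the
direct sum of their Yoneda images. By \ref{F2} and induction, every multiplication
$W_s\otimes W_s\to W_s$ is principal. Thus $W_s$ is a $\kappa$-compact bimodule.

Now assume that $W_s$ is $\kappa$-compact. The module $W_{s+1}$ is self-dual, with
coevaluation given by the bimodule $W_s$ and evaluation
$(M,N)\mapsto M\otimes_{W_s}N$ \citep[Remark~4.8.4.8]{HA}. Both functors preserve
$\kappa$-compact objects. So $W_{s+1}$ is dualizable in $\kPr{(s+1)}$, and therefore
$\kappa$-compact.
\end{proof}

\subsection{Classification by idempotents}

Let $A\in\kPr s$ with $s\geq2$, and let $b\in A^\kappa$. Put $Z(b)=\PrHom_A(b,b)$ if
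$s=2$. If $s>2$, put $Z(b)=Z(1_b)$, computed in $\PrHom_A(b,b)$. This is an
$\mathbb E_{s-1}$-algebra in $\kPr1$. An \emph{idempotent} is a map $1\to e$ in
$Z(b)^\kappa$ such that both induced maps $e\to e\otimes e$ are invertible.

Given an exact sequence with middle term $b$, pass to the central sequence $s-1$
times. The result is a cofiber sequence $o\to1\to e$ in $Z(b)^\kappa$. Its second map
is the unit of a projection, so it is an idempotent.

\begin{theorem}\label{thm:classification}
This construction is a bijection from equivalence classes of exact sequences with
middle term $b$ to equivalence classes of idempotents. Each such sequence is the
image of $w_s$ under a morphism $W_s\to A$ in $\kPr s$.
\end{theorem}

\begin{proof}
By \eqref{eq:images}, an exact sequence is determined by its central sequence. This
proves injectivity.

Let $1\to e$ be an idempotent, so that $e\otimes-$ is a localization. Consider the
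full subcategory $P$ of the $\mathbb E_{s-1}$-monoidal category $Z(b)^\kappa_{1/}$
spanned by $1$ and $e$. It is closed under tensor products. The object $1$ is
initial, and $\Map_{1/}(e,e)$ is contractible because $e$ is local. If there is a map
$e\to1$ under $1$, then $1$ is a retract of a local object, so $1\simeq e$. Thus $P$
is the poset $[1]$ or a point, with tensor product $\max$.

Monoidal structures and monoidal functors on posets carry no higher coherence data.
We obtain an $\mathbb E_{s-1}$-monoidal functor $[1]\to P\to Z(b)^\kappa$, and hence a
map $W_1\to Z(b)$ of $\mathbb E_{s-1}$-algebras taking $1\to e_1$ to $1\to e$. Apply
the adjunction \ref{F2} $s-1$ times, using Dunn additivity. This gives a morphism
$W_s\to A$ that takes the unit to $b$ and induces the given map
$W_1\simeq Z(1)\to Z(b)$. The image of $w_s$ is an exact sequence with idempotent $e$.
This proves surjectivity and, by injectivity, the last assertion.
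\end{proof}

Call every morphism $0$-\emph{adjunctible}. Call a morphism $k$-\emph{adjunctible} if
it is a left adjoint whose counit is $(k-1)$-adjunctible.

\begin{corollary}\label{cor:intrinsic}
Let $A\in\kPr{(n+1)}$ with $n\geq1$, and let $b\in A^\kappa$. The exact sequences with
middle term $b$ are precisely the cofiber sequences of the $n$-adjunctible embeddings
$i:a\to b$. If $n=1$, every projection out of $b$ is the second map of an exact
sequence.
\end{corollary}

\begin{proof}
Exact sequences have this form by Definition~\ref{def:exact} and
Lemma~\ref{lem:basic}. Conversely, let $i$ be an $n$-adjunctible embedding. We claim
that its counit $\varepsilon:ir\to1_b$ is the first map of the exact sequence in
$\PrHom_A(b,b)$ attached to some idempotent $e$ of $Z(b)$.

If $n=1$, take $e=\cofib(\varepsilon)$. It is idempotent because
$e\circ ir=0=ir\circ e$. If $n\geq2$, then $\varepsilon$ has a right adjoint
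$\varepsilon^R$. The unit $1_{ir}\to\varepsilon^R\varepsilon$ becomes invertible after
applying $r_*$, since $r\varepsilon$ is invertible. The functor $i_*$ is a fully
faithful $2$-functor and $r_*i_*\simeq1$, so $r_*$ is fully faithful on the image of
$i_*$. Therefore the unit is invertible. Thus $\varepsilon$ is an
$(n-1)$-adjunctible embedding, and the claim follows by induction.

By Theorem~\ref{thm:classification}, there is an exact sequence $(i',p')$ with middle
term $b$ and idempotent $e$, and the counit of $i'$ is equivalent to $\varepsilon$. So
$i'\simeq i$ by \eqref{eq:images}. The last assertion follows in the same way, since
the unit of a projection is an idempotent.
\end{proof}

\subsection{The upper exact sequence}

The next proposition adapts the upper exact sequence of \citep[Section~3.3]{Mat}. The
additional point is that all morphisms involved are left adjoints.

\begin{proposition}\label{prop:admissible}
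Let $A\in\kPr{(n+1)}$ with $n\geq1$. The $n$-category of all $\kappa$-compact cells of
$A$ of dimension at most $n$ is admissible. If $\kappa$ is uncountable, every saturated
$n$-category in $A$ is admissible.
\end{proposition}

\begin{proof}
Condition \ref{A2} follows by induction on $n$, using
Proposition~\ref{prop:saturated}(3) in the saturated case.

For \ref{A1}, let $a\to b\to c$ be a Verdier sequence. Its outer terms are retracts of
$b$, so they are $\kappa$-compact. This settles the first case. If $C$ is saturated, it
contains $a$, $c$, $i$, and $p$, since $i$ is an embedding and $p$ is a cover. Let
$n\geq2$. Then $\varepsilon$ has a right adjoint $\varepsilon^R:1_b\to ir$. The cells
$r\varepsilon^R$ and $\varepsilon^Ri$ are right adjoint to the invertible cells
$r\varepsilon$ and $\varepsilon i$, so they are their inverses. Inverting the triangle
identities of $i\dashv r$ shows that $r\dashv i$, with unit $\varepsilon^R$ and with
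counit inverse to $1_a\to ri$. In the same way $j\dashv p$, with counit
$\eta^R:jp\to1_b$. Hence $r$ and $j$ belong to $C$.

For \ref{A3}, take a Verdier sequence of $C(x,y)$ with middle term $f$. By
Theorem~\ref{thm:classification}, it is $\phi(w_n)$ for a morphism
$\phi:W_n\to\PrHom_A(x,y)$. Put $z=W_n\odot x$, which is $\kappa$-compact by
Lemma~\ref{lem:compact}. Let $g:z\to y$ be adjoint to $\phi$, and let $u:x\to z$ be
induced by the unit of $W_n$. The linear functor
\[
 W_{n+1}\xrightarrow{\text{forget}}\kPr n\xrightarrow{-\odot x}A
\]
takes $w_{n+1}$ to an exact sequence with middle term $z$. Its central sequence $\sigma$
is the image of $w_n$ under the action map $W_n\to\PrHom_A(z,z)$. Following this map by
$u^*$ gives the unit $W_n\to\PrHom_A(x,z)$ of the tensor--Hom adjunction. Following that
by $g_*$ gives $\phi$. Thus $g\circ\sigma\circ u\simeq\phi(w_n)$, and in particular
$gu\simeq f$.

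It remains to show that $z$, $u$, and $g$ belong to $C$ when $C$ is saturated. The unit
$\one_n\to W_n$ is the free $W_{n-1}$-module functor. Its right adjoint is the forgetful
functor, which is linear and preserves $\kappa$-compact objects by
Lemma~\ref{lem:compact}. Every module is the realization of its bar construction, so the
unit is a cover. Hence $u$ is a cover and $z\in C$. Since $gu\simeq f$ is a left adjoint,
so is $g$, by Lemma~\ref{lem:colimits}(1).
\end{proof}

\section{Localizing motives}\label{sec:motives}

\subsection{Localizing invariants are detected on Homs}

\begin{theorem}\label{thm:local}
Let $C$ be an admissible $n$-category with $n\geq2$. An $n$-functor $F:C\to E$ is a
localizing invariant if and only if every
\[
 F_{xy}:C(x,y)\longrightarrow\PrHom_E(Fx,Fy)
\]
is a localizing invariant.
\end{theorem}

\begin{proof}
An object is zero exactly when its identity is a zero morphism, and zero morphisms factor
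through the zero object. So $F(0)=0$ if and only if every $F_{xy}$ preserves zero. Assume
that this holds.

Let $(i,p)$ be a Verdier sequence with middle term $z$ and central sequence $\sigma$. Then
$\sigma$ is a Verdier sequence of $C(z,z)$. By \ref{A1} and \ref{A2}, the adjunctions
$i\dashv r$ and $p\dashv j$ lie in $C$, so $F$ preserves them. Therefore $Fi$ is an
embedding, $Fp$ is a projection, their composite is zero, and their central sequence is
$F_{zz}(\sigma)$. When $n=2$, this includes the nullhomotopy, because that is unique.
Hence
\begin{equation}\label{eq:central}
 (Fi,Fp)\text{ is exact}\quad\Longleftrightarrow\quad F_{zz}(\sigma)\text{ is exact}.
\end{equation}

If every $F_{xy}$ is localizing, \eqref{eq:central} shows that $F$ is localizing.
Conversely, let $F$ be localizing. By \ref{A3}, a Verdier sequence of $C(x,y)$ has the form
$g\circ\sigma\circ u$. Its image is $Fg\circ F_{zz}(\sigma)\circ Fu$. This is exact by
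\eqref{eq:central}, because whiskering in $E$ is linear.
\end{proof}

The \emph{top Hom categories} of an $n$-category are its categories of $(n-1)$-cells and
$n$-cells with fixed boundary. For $n=1$, the only one is the category itself. By induction,
$F$ is localizing exactly when its functors on top Hom categories preserve zero and take
Verdier sequences to cofiber sequences.

\subsection{Construction and universal property}

Let $\mathcal K$ consist of the empty category and the walking span. A \emph{sketch} is a
small category $D$ with a collection of distinguished cones $I^\triangleright\to D$, for
$I\in\mathcal K$, closed under equivalence. Sketches and functors preserving distinguished
cones form a presentable category $\mathcal Q_1$. The tensor product of two sketches is
their product, in which a cone is distinguished if it is distinguished in one factor and
constant in the other. It preserves colimits in each variable, and its unit is a point with
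no distinguished cones.

Let $\mathcal Q_n$ be the category of small $\mathcal Q_{n-1}$-enriched categories. The
forgetful functor $\mathcal Q_1\to\Cat$ is symmetric monoidal and is an inclusion of
components on mapping spaces. So an object of $\mathcal Q_n$ is a small $n$-category with
sketch structures on its top Hom categories, such that whiskering preserves distinguished
cones. A morphism is an $n$-functor preserving distinguished cones.

For a sketch $D$, let $M_1(D)$ be the stable localization of $\Fun(D^{\op},\Sp)$ that forces
the Yoneda images of the distinguished cones to be colimit cones. It belongs to $\lPr1$. Left
adjoints $M_1(D)\to E$ correspond to functors $D\to E$ taking distinguished cones to colimit
cones. Thus $M_1$ is left adjoint to the lax symmetric monoidal functor that equips
$E^\lambda$ with its colimit cones. It is symmetric monoidal, since $M_1(D\otimes D')$ and
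$M_1(D)\otimes M_1(D')$ have the same universal property.

For $n\geq2$, apply $M_{n-1}$ to the Homs and put
\[
 M_n(D)=\PSh\bigl((M_{n-1})_*D\bigr)\in\lPr n .
\]
A symmetric monoidal adjunction induces one on enriched categories
\citep[Section~5.7]{GH}. By \ref{F3} and induction, $M_n:\mathcal Q_n\to\lPr n$ is a
symmetric monoidal left adjoint. Moreover, for every presentable $\lPr{(n-1)}$-module $E$,
\begin{equation}\label{eq:sketch-up}
 \Fun^L_{\lPr{(n-1)}}(M_n(D),E)^\simeq\simeq
 \left\{\begin{array}{c}
 n\text{-functors }D\to E\text{ taking}\\
 \text{distinguished cones to colimit cones}
 \end{array}\right\}.
\end{equation}

\begin{definition}\label{def:motive}
Let $C$ be an admissible $n$-category. Distinguish the zero objects and the Verdier sequences
in its top Hom categories. Whiskering is linear, so this makes $C$ an object of
$\mathcal Q_n$. Put $\M_n(C)=M_n(C)$, and let $U:C\to\M_n(C)$ be the unit.
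\end{definition}

\begin{theorem}\label{thm:universal}
Let $\kappa,\lambda$ be regular cardinals and let $C$ be an admissible $n$-category in
$A\in\kPr{(n+1)}$. Then $U$ is a localizing invariant, and restriction along $U$ is an
equivalence
\[
 \Fun^L_{\lPr{(n-1)}}(\M_n(C),E)\simeq\Loc_n(C,E)
\]
for every presentable $\lPr{(n-1)}$-module $E$. For $n\geq2$, there are equivalences
\[
 \PrHom_{\M_n(C)}(Uc,Ua)\simeq\M_{n-1}(C(c,a))\qquad(c,a\in C),
\]
compatible with composition and units.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local}, the right side of \eqref{eq:sketch-up} for $D=C$ is the space of
localizing invariants. So $U$ is localizing, and restriction is an equivalence on cores.

Now replace $E$ by $\Fun([m],E)$. The evaluation functors are exact and jointly conservative
on its top Hom categories. Hence an $n$-functor $C\to\Fun([m],E)$ is localizing exactly when
its $m+1$ components are. The resulting equivalences of spaces, for all $m$, give the
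equivalence of categories. The last assertion is the full faithfulness of the enriched Yoneda
embedding.
\end{proof}

Together with Proposition~\ref{prop:admissible}, this proves Theorem~\ref{thm:main} and the
case $n\geq2$ of Theorem~\ref{thm:intro-mapping}.

\begin{remark}\label{rem:additive}
Take $\kappa=\lambda=\omega$, and let $C$ consist of all compact cells. Then
Definition~\ref{def:localizing} describes the additive invariants on compact objects of
\citep{Mat}, so $\M_n(C)$ is the additive motive constructed there. Such invariants extend to
all objects by filtered colimits \citep[Section~3.4]{Mat}.
\end{remark}

\subsection{Tensor products and traces}

Let $\kappa=\lambda$ be uncountable, let $R\in\CAlg(\kPr{(n+1)})$, and put
$\Omega R=\PrHom_R(1,1)$. The tensor product of $R$ is bilinear on all iterated Homs. It
therefore preserves left adjoints, zero objects, and exact sequences in each variable. Thus
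$R^{\dbl}$ is a commutative algebra in $\mathcal Q_n$, functorially in $R$, and
$\M_n(R^{\dbl})\in\CAlg(\kPr n)$. Since $M_n$ is a symmetric monoidal left adjoint, a symmetric
monoidal localizing invariant from $R^{\dbl}$ to $E\in\CAlg(\kPr n)$ extends uniquely to a
morphism of commutative algebras $\M_n(R^{\dbl})\to E$.

We recall the results of \citep[Sections~2 and~3]{HSS}. For an endomorphism $f$ of a dualizable
object, put $\tr(f)=\mathrm{ev}\circ(f\otimes1)\circ\mathrm{coev}$. The assignment
$x\mapsto\tr(1_x)$ is functorial in cells with right adjoints and carries a circle action. It
defines a symmetric monoidal $n$-functor
\[
 \Tr:R^{\dbl}\longrightarrow\Fun(BS^1,\Omega R),
\]
natural in $R$. On a left adjoint $f:x\to y$, it is the composite
\begin{equation}\label{eq:trace}
 \tr(1_x)\longrightarrow\tr(f^Rf)\simeq\tr(ff^R)\longrightarrow\tr(1_y).
\end{equation}
For $n=1$, it takes exact sequences of dualizable objects to cofiber sequences.

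\begin{theorem}\label{thm:trace}
For every $n\geq1$, the functor $\Tr$ is a localizing invariant. It induces a morphism
$\M_n(R^{\dbl})\to\Fun(BS^1,\Omega R)$ in $\CAlg(\kPr n)$, naturally in $R$.
\end{theorem}

\begin{proof}
Let $n\geq2$. Forgetting the circle action is exact and conservative on top Hom categories, so
by Theorem~\ref{thm:local} we may ignore the action. Clearly $\Tr(0)=0$. Let $(i,p)$ be a Verdier
sequence with middle term $b$. The first arrow of \eqref{eq:trace} is invertible for $f=i$, and
the last arrow is invertible for $f=p$. So the pair $(\Tr i,\Tr p)$ is equivalent to
\begin{equation}\label{eq:trace-central}
 \tr(ir)\xrightarrow{\tr(\varepsilon)}\tr(1_b)\xrightarrow{\tr(\eta)}\tr(jp).
\end{equation}
The functor $\tr:\PrHom_R(b,b)\to\Omega R$ is linear, so \eqref{eq:trace-central} is exact. This
suffices, because exactness in $\Omega R$ is a property of the pair of morphisms.
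\end{proof}

\subsection{Two variants that vanish}

One might try to use all cells for uncountable $\kappa$. One might also replace exact sequences
by all bifiber sequences, which are the $0$-split localization sequences of
\citep[Section~0.4]{MGS}. With all cells allowed, both choices give zero.

\begin{proposition}\label{prop:vanishing}
Let $C$ consist of all $\kappa$-compact cells of $A\in\kPr{(n+1)}$ of dimension at most $n$.
\begin{enumerate}[label=(\arabic*)]
\item If $\kappa$ is uncountable, then $\M_n(C)=0$.
\item Let $n\geq2$. If an $n$-functor $F:C\to E$ preserves zero and takes every bifiber sequence
to an exact sequence, then $F=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(1), Theorem~\ref{thm:universal} reduces us to $n=1$. Then $U$ preserves biproducts, so
$U(f\oplus g)=Uf+Ug$. The endomorphism $h=\bigoplus_{\mathbb N}1_x$ satisfies
$1_x\oplus h\simeq h$. Hence $1_{Ux}=0$.

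For~(2), let $P=\Fun([1],\kPr{(n-1)})$, with objects $(v_0\to v_1)$. Define
$\one_n\xrightarrow{i}P\xrightarrow{p}\one_n$ by $i(v)=(0\to v)$ and $p=v_0$. The right adjoints
are $r=v_1$ and $j(v)=(v\to0)$. Since $ir\to1\to jp$ is a cofiber sequence, \eqref{eq:images} shows
that $x\to P\odot x\to x$ is a cofiber sequence for every $x\in C$. It is a fiber sequence because
$\PrHom_A(t,P\odot x)\simeq\Fun([1],\PrHom_A(t,x))$, by dualizability of $P$. Hence $F$ takes its
central sequence to an exact sequence.

Whisker with $u(v)=(v=v)$ and with $g=\cofib$. We have $giru\simeq1$ and $gu=0$. The composite
$gjpu$ is the suspension functor of $\kPr{(n-1)}$. It vanishes, because zero morphisms in
$\kPr{(n-1)}$ have contractible automorphism spaces. So $1_{Fx}\to0\to0$ is exact, and $Fx=0$ by
Lemma~\ref{lem:basic}.
\end{proof}

\section{Mapping objects and comparison theorems}\label{sec:mapping}

In this section, $\kappa$ is uncountable.

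\subsection{The first coefficient level}

Let $C$ be a saturated $1$-category in $A\in\kPr2$. Given a $\kappa$-small diagram $(x_k)$ in $C$,
Lemma~\ref{lem:colimits} shows that $\coprod_kx_k\to\colim_kx_k$ is a cover, and that the colimit in
$A$ is also a colimit in $C$. Hence $\widetilde C=\Ind_\kappa(C)$ is presentable, and the inclusion
extends to a left adjoint $\iota:\widetilde C\to A$ preserving $\kappa$-compact objects. Let $\iota^R$
be its right adjoint, and put
\[
 G=\iota^R\iota,\qquad\Calk(a)=\cofib(a\to Ga)\qquad(a\in\widetilde C).
\]
Both functors preserve $\kappa$-filtered colimits.

For $t,a\in C$, let $\hom^L(t,a)\subset\hom(t,a)$ be the full subcategory of left adjoints. It is a
thick stable subcategory by Lemma~\ref{lem:criterion}. Extend it to $a\in\widetilde C$ by
$\kappa$-filtered colimits. Then $\hom^L(t,a)$ is a thick subcategory of $\hom(t,\iota a)$, with core
$\Map_{\widetilde C}(t,a)$.

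The counit of $\iota\dashv\iota^R$ induces an equivalence
\begin{equation}\label{eq:G}
 \hom^L(t,Ga)\xrightarrow{\ \sim\ }\hom(t,\iota a).
\end{equation}
Indeed, this exact functor is an equivalence on cores. It is then fully faithful, because in a stable
category $\Map(f,g)$ is a natural retract of $\operatorname{Aut}(f\oplus g)$. Under \eqref{eq:G}, the
map $\hom^L(t,a)\to\hom^L(t,Ga)$ is the inclusion. The category $\hom(t,\iota a)$ has countable
coproducts, so its K-theory vanishes. We obtain natural maps
\begin{equation}\label{eq:transition}
 \Sigma K(\hom^L(t,a))\longrightarrow K(\hom^L(t,\Calk a)),
\end{equation}
and likewise for $\KK$.

\begin{theorem}\label{thm:height-one}
For all $c,a\in C$, there are natural equivalences
\[
 \map_{\M_1(C)}(Uc,Ua)\simeq\colim_m\Sigma^{-m}K\bigl(\hom^L(c,\Calk^ma)\bigr)
 \simeq\colim_m\Sigma^{-m}\KK\bigl(\hom^L(c,\Calk^ma)\bigr).
\]
\end{theorem}

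We first approximate the Calkin sequence by Verdier sequences.

\begin{lemma}\label{lem:factor}
Let $i:a\to b$ be a morphism of $C$ with cofiber $p:b\to c$. Then $i\simeq i'u$, where $u:a\to a'$ is
a cover and $(i',p)$ is a Verdier sequence.
\end{lemma}

\begin{proof}
The morphism $p$ is a left adjoint, and $p^*$ is the inclusion of the kernel of $i^*$. So $p$ is a
projection. By Corollary~\ref{cor:intrinsic}, it ends a Verdier sequence $a'\xrightarrow{i'}b\to c$.
Let $r'$ be right adjoint to $i'$, and put $u=r'i$. Since $pi=0$, we have $i\simeq i'u$. As $i'$ is an
embedding, $u$ has right adjoint $i^Ri'$.

Suppose that $h\in\PrHom_A(a',t)$ satisfies $hu=0$. Then $hr'$ lies in the kernel of $i^*$, so it
factors through $p$. Hence $h\simeq hr'i'=0$. The Homs are stable, so $u^*$ is conservative.
\end{proof}

\begin{lemma}\label{lem:calkin}
For $a\in C$, the sequence $a\to Ga\to\Calk a$ is a $\kappa$-filtered colimit of Verdier sequences of
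$C$.
\end{lemma}

\begin{proof}
Let $J$ be the category of factorizations $a\to b\to Ga$ with $b\in C$. It is $\kappa$-filtered, and
$Ga=\colim_Jb$. An object of $J$ consists of a left adjoint $i:a\to b$, an arbitrary morphism
$\rho:b\to a$ of $A$, and an equivalence $\rho i\simeq1_a$. It suffices to map each object of $J$ to one
whose first morphism is an embedding. Such objects then span a cofinal $\kappa$-filtered subcategory,
and their cofiber sequences are Verdier sequences by Corollary~\ref{cor:intrinsic}.

Factor $i\simeq i'u$ as in Lemma~\ref{lem:factor}, and put $g=\rho i':a'\to a$. Since $gu\simeq1_a$ and
$u$ is a cover, $g$ is a left adjoint by Lemma~\ref{lem:colimits}(1). Form the pushout
$b'=b\amalg_{a'}a$ of $i'$ and $g$ in $C$. The morphisms $\rho$ and $1_a$ define an extension
$b'\to a$ of $\rho$, so $b\to b'$ is a morphism of $J$. The structure map $\bar\imath:a\to b'$ is an
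embedding by Lemma~\ref{lem:colimits}(3). Finally, the composite $a\xrightarrow{i}b\to b'$ is
$\bar\imath gu\simeq\bar\imath$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height-one}]
The map $\Sigma^{-m}K\to\Sigma^{-m}\KK$ is an isomorphism on homotopy groups in degrees at least $-m$.
So the two colimits agree. As $c$ varies, they define a presheaf $V_a\in\Fun(C^{\op},\Sp)$.

The category $\M_1(C)$ consists of the \emph{local} presheaves: those that vanish at $0$ and take Verdier
sequences to fiber sequences. Put $y(a)=\Sigma^\infty_+\Map(-,a)$ and $k(a)=K(\hom^L(-,a))$. We must show
that $y(a)\to V_a$ becomes invertible in $\M_1(C)$, and that $V_a$ is local.

The categories $\hom^L(-,-)$ make $C$ a small stable $2$-category in the sense of \citep{MGS}. By
\citep[Theorem~2.3.1]{MGS} and its proof, $y(a)\to k(a)$ becomes invertible in the additive motives of
this $2$-category. These impose only the relations from zero and from exact sequences whose right
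adjoints also lie in $C$. Hence $y(a)\to k(a)$ becomes invertible in $\M_1(C)$, and $k$ takes Verdier
sequences to cofiber sequences there. By Lemma~\ref{lem:calkin}, the map $\Sigma k(a)\to k(\Calk a)$ of
\eqref{eq:transition} becomes invertible for $a\in C$. Both sides preserve $\kappa$-filtered colimits, so
the same holds for $a\in\widetilde C$. Therefore $y(a)\to V_a$ becomes invertible.

Clearly $V_a(0)=0$. Fix a Verdier sequence $c'\xrightarrow{i}c\to c''$. For $x\in\widetilde C$, let $T(x)$
be the total cofiber of
\[
 \KK(\hom^L(c'',x))\longrightarrow\KK(\hom^L(c,x))\longrightarrow\KK(\hom^L(c',x)).
\]
We need $\colim_m\Sigma^{-m}T(\Calk^ma)=0$. We show that $\Sigma T(x)\to T(\Calk x)$ is null for every $x$.

Put
\[
 D(t)=\hom(t,\iota x)/\hom^L(t,x),\qquad H(t)=\hom^L(t,\Calk x).
\]
By \eqref{eq:G}, there is a natural functor $D(t)\to H(t)$. It induces the map \eqref{eq:transition} for
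$\KK$, under the equivalence $\KK(D(t))\simeq\Sigma\KK(\hom^L(t,x))$.

The functor $i^*:\hom(c,\iota x)\to\hom(c',\iota x)$ has a fully faithful left adjoint, so it is a quotient
functor. Thus $D(c')$ is the quotient of $\hom(c,\iota x)$ by the preimage of $\hom^L(c',x)$. This preimage
contains $\hom^L(c,x)$, so $D(c)\to D(c')$ is also a quotient functor. Let $N$ be its kernel.

The sequence $H(c'')\to H(c)\to H(c')$ is a fiber sequence of stable categories. This can be checked on
cores, where it holds because $c''$ is the cofiber of $i$ in $\widetilde C$. The map from the sequence for
$D$ to the sequence for $H$ therefore factors as
\[
\begin{array}{ccccc}
 D(c'')&\longrightarrow&D(c)&\longrightarrow&D(c')\\
 \downarrow&&\Vert&&\Vert\\
 N&\longrightarrow&D(c)&\longrightarrow&D(c')\\
 \downarrow&&\downarrow&&\downarrow\\
 H(c'')&\longrightarrow&H(c)&\longrightarrow&H(c').
\end{array}
\]
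Apply $\KK$ and take total cofibers of the rows. The top row gives $\Sigma T(x)$ and the bottom row gives
$T(\Calk x)$. The middle row is a Karoubi sequence, so it gives zero.
\end{proof}

\subsection{No fixed stage suffices}

\begin{theorem}\label{thm:sharp}
For every $d\geq1$, there are a saturated $1$-category $C$ and objects $c,a\in C$ such that
$\hom^L(c,\Calk^ma)=0$ for all $m<d$, while $\pi_{-d}\map_{\M_1(C)}(Uc,Ua)\neq0$.
\end{theorem}

\begin{proof}
Let $V=W_1^{\otimes d}$ and $A=\Mod_V(\kPr1)\simeq W_2^{\otimes d}$. Define objects of $A$ by
\[
 a_k=e_2^{\boxtimes k}\boxtimes o_2^{\boxtimes(d-k)}\quad(0\leq k\leq d),\qquad
 b_k=e_2^{\boxtimes(k-1)}\boxtimes1\boxtimes o_2^{\boxtimes(d-k)}\quad(1\leq k\leq d).
\]
They are retracts of the unit, hence dualizable. The sequence $w_2$ in the $k$th factor gives exact
sequences $a_{k-1}\to b_k\to a_k$. Let $C$ be given by the smallest saturated class containing the $b_k$.
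Then $C\subset A^{\dbl}$. We take $c=a_d$ and $a=a_0$.

The boundary maps of these sequences compose to a map $Ua_d\to\Sigma^dUa_0$. To see that it is nonzero,
apply the localizing invariant $\Tr:C\to V$. The identification \eqref{eq:trace-central} also holds at this
height, and $\map(o_1,e_1)=0$, so $\Tr(w_2)\simeq w_1$ including the nullhomotopy. The boundary map
$\partial:e_1\to\Sigma o_1$ generates $\map(e_1,\Sigma o_1)\simeq\mathbb S$, and $e_1$ and $o_1$ have
endomorphism spectrum $\mathbb S$. Since $\Tr$ is natural and symmetric monoidal, it takes our composite to
$\pm\partial^{\boxtimes d}$. This generates
$\pi_0\map(e_1^{\boxtimes d},\Sigma^do_1^{\boxtimes d})\cong\mathbb Z$.

For the vanishing, call an object \emph{cellular} if it is the target of a cover from a $\kappa$-small
coproduct of the $b_k$. We claim that every object of $C$ embeds in a cellular object. The objects with this
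property are closed under coproducts and sources of embeddings. Let $x\to\tilde x$ be an embedding in a
cellular object, and let $x\to y$ be a cover. Then $y\to\tilde x\amalg_xy$ is an embedding by
Lemma~\ref{lem:colimits}(3). The map $\tilde x\to\tilde x\amalg_xy$ is a cover, since conservative functors are
stable under base change. So these objects form a saturated class, which proves the claim.

Let $\epsilon_k\in V$ be $e_1$ placed in the $k$th factor. Let $A_m\subset A$ consist of the modules on which
$\epsilon_k$ acts as zero for all $k>m$. This class is closed under colimits and targets of covers. It contains
$a_0$, and it contains $b_k$ for $k\leq m$. On the other hand, $\epsilon_{k-1}$ acts as the identity on $b_k$,
and $\epsilon_d$ acts as the identity on $a_d$. Thus, for $t\in A_m$,
\begin{equation}\label{eq:support}
 \hom(b_k,t)=0\quad\text{if }k\geq m+2,\qquad\hom(a_d,t)=0\quad\text{if }m<d.
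\end{equation}

We show that $\iota\iota^Rt\in A_{m+1}$ for $t\in A_m$. This object is the filtered colimit of $b$ over the pairs
consisting of $b\in C$ and a morphism $\rho:b\to t$ of $A$. It suffices to map each pair to one with
$b\in A_{m+1}$. A morphism extends along any embedding, by composition with the right adjoint. So we may assume
that there is a cover $x'\amalg x''\to b$, where $x'$ is a coproduct of $b_k$ with $k\leq m+1$, and $x''$ is a
coproduct of $b_k$ with $k\geq m+2$. By \eqref{eq:support}, $\rho$ factors through $b'=\cofib(x''\to b)$. The map
$x'\to b'$ is a cover, so $b'\in A_{m+1}$.

By induction, $\iota\Calk^ma_0\in A_m$. Now \eqref{eq:support} gives $\hom^L(a_d,\Calk^ma_0)=0$ for $m<d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro-mapping}.

\subsection{Finitary invariants and rigid bases}\label{sec:rigid}

Take $\kappa=\lambda=\aleph_1$, and let $C$ be a saturated $n$-category. Its top Hom categories have sequential
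colimits. They are computed in the ambient modules, so whiskering preserves them. Add the poset $\mathbb N$ to
$\mathcal K$, and distinguish these colimit cones in addition to those of Definition~\ref{def:motive}. Denote the
resulting motive by $\M_n^{\fin}(C)$. The proof of Theorem~\ref{thm:universal} applies without change. It shows
that $\M_n^{\fin}(C)$ is universal for localizing invariants preserving sequential colimits in the top Hom
categories, and that
\[
 \PrHom_{\M_n^{\fin}(C)}(Uc,Ua)\simeq\M_{n-1}^{\fin}(C(c,a))\qquad(n\geq2).
\]

The next lemma holds for any $\kappa$.

\begin{lemma}\label{lem:automatic}
Let $R\in\CAlg(\PrL)$, and let $x,y$ be dualizable in $\Mod_R(\PrL)$. If $f:x\rightleftarrows y:r$ is an
adjunction of $R$-linear colimit-preserving functors, then $f$ and $r$ preserve $\kappa$-compact objects.
\end{lemma}

\begin{proof}
The category of all linear functors $x\to y$ is $x^\vee\otimes_Ry$. Its $\kappa$-compact objects are the functors
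preserving $\kappa$-compact objects. Now use $\Map(f,-)\simeq\Map(1_x,r\circ-)$ and
$\Map(r,-)\simeq\Map(1_x,-\circ f)$.
\end{proof}

Let $\mathcal E$ be a rigid presentable stable symmetric monoidal category. Write
$\Cat^{\mathrm{dual}}_{\mathcal E}$ for the category of dualizable $\mathcal E$-modules and linear functors with
colimit-preserving right adjoints. We use the following results of Efimov. This category is $\aleph_1$-compactly
generated. Its $\aleph_1$-compact objects are the modules whose evaluation and coevaluation preserve
$\aleph_1$-compact objects, and its exact sequences are closed under filtered colimits
\citep{EfK}, \citep[Section~1]{EfLim}. The target $\Mloc_{\mathcal E}$ of the universal localizing invariant
preserving filtered colimits is $\aleph_1$-compactly generated, and its unit corepresents continuous K-theory
$\KK^{\mathrm{cont}}$. The same functor is also universal among localizing invariants preserving
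$\aleph_1$-filtered colimits, with respect to exact functors preserving those colimits \citep{EfRig}. For
$\mathcal E=\Sp$, the last statement is due to Ramzi, Sosnilo, and Winges \citep{RSW}.

\begin{proposition}\label{prop:rigid}
Let $\kappa=\aleph_1$ and $C=\Mod_{\mathcal E}(\kPr1)^{\dbl}$. Then
\[
 \M_1^{\fin}(C)\simeq\Mloc_{\mathcal E},\qquad
 \M_1(C)\simeq\Ind\bigl((\Mloc_{\mathcal E})^{\aleph_1}\bigr).
\]
In both categories, $\map(U\mathcal E,Ua)\simeq\KK^{\mathrm{cont}}(a)$ for $a\in C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:automatic} and the quoted description of compact objects,
$\widetilde C\simeq\Cat^{\mathrm{dual}}_{\mathcal E}$. Given an exact sequence in this category, write its first map
as an $\aleph_1$-filtered colimit of morphisms of $C$. By Lemma~\ref{lem:factor}, the cofiber map of each, together
with its fiber, is a Verdier sequence. The colimit of these sequences is exact and has the given second map, so it
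is the given sequence.

Thus localizing invariants on $C$ are the same as localizing invariants on $\widetilde C$ that preserve
$\aleph_1$-filtered colimits. Such an invariant preserves all filtered colimits exactly when it preserves sequential
colimits in $C$. The two equivalences follow from the universal properties. They identify $Ua$ with the usual motive
of $a$, which is $\aleph_1$-compact. This gives the last assertion.
\end{proof}

For $\mathcal E=\Sp$, the first equivalence recovers the localizing motives of \citep{BGT}. That category is not
compactly generated \citep{RamziCG}, so it cannot occur as a value of a theory confined to the tower with
$\kappa=\lambda=\omega$.

\section{Higher nonconnective K-theory}\label{sec:k}

Let $\kappa$ be uncountable, and put $\mathrm{Mot}_n=\M_n\bigl((\kPr n)^{\dbl}\bigr)$.

\begin{definition}
For a dualizable $A\in\kPr n$, put
\[
 \KK^{[n]}(A)=\PrHom_{\mathrm{Mot}_n}(U\one_n,UA)\in\lPr{(n-1)}.
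\]
\end{definition}

\begin{corollary}\label{cor:k}
The functor $\KK^{[n]}$ is a lax symmetric monoidal localizing invariant. For $n\geq2$,
\[
 \KK^{[n]}(A)\simeq\M_{n-1}(A^{\at}).
\]
For $n=1$ and $\kappa=\aleph_1$, it is continuous K-theory.
\end{corollary}

\begin{proof}
The functor $U$ is symmetric monoidal and localizing. The functor $\PrHom(U\one_n,-)$ is lax symmetric monoidal. It
is evaluation of presheaves, so it is linear and preserves exact sequences. For $n\geq2$, a morphism $\one_n\to A$
is a left adjoint exactly when the object it selects is atomic, by Lemma~\ref{lem:automatic}. Now apply
Theorem~\ref{thm:universal}. The case $n=1$ is Proposition~\ref{prop:rigid}.
\end{proof}

\section{K-theory of Stefanich rings}\label{sec:stefanich}

\subsection{Successive K-theories}

Let $\kappa=\lambda$ be uncountable. Define $\StRing^\kappa$ as the limit of the categories $\CAlg(\kPr r)$ along
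the functors $\Omega$. An object is a sequence $\mathbf R=(R_r)_{r\geq0}$ with equivalences
$R_r\simeq\Omega R_{r+1}$.

\begin{proposition}\label{prop:omega}
For $n\geq2$ and $R\in\CAlg(\kPr{(n+1)})$, there is a natural equivalence of commutative algebras
\[
 \Omega\M_n(R^{\dbl})\simeq\M_{n-1}\bigl((\Omega R)^{\dbl}\bigr).
\]
\end{proposition}

\begin{proof}
Composition and tensor product agree on endomorphisms of the unit. So such an endomorphism is a left adjoint exactly
when it is dualizable in $\Omega R$. Hence $R^{\dbl}(1,1)=(\Omega R)^{\dbl}$, as symmetric monoidal subcategories of
$\Omega R$ with the same distinguished cones. By \ref{F3}, the Yoneda embedding
$(M_{n-1})_*R^{\dbl}\to\M_n(R^{\dbl})$ is fully faithful, symmetric monoidal, and natural in $R$. Take endomorphisms
of the unit.
\end{proof}

\begin{theorem}\label{thm:stefanich}
The formulas
\[
 \KK_{\mathrm{St}}(\mathbf R)_n=\M_n(R_{n+1}^{\dbl})\quad(n\geq1),\qquad
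 \KK_{\mathrm{St}}(\mathbf R)_0=\Omega\M_1(R_2^{\dbl})
\]
define an endofunctor of $\StRing^\kappa$. For every $n\geq1$, there is a natural morphism of commutative algebras
$\operatorname{ch}_n:\KK_{\mathrm{St}}(\mathbf R)_n\to\Fun(BS^1,R_n)$ with $\operatorname{ch}_n\circ U\simeq\Tr$. In
particular, $\KK_{\mathrm{St}}(\mathbf R)$ is nonzero whenever $\mathbf R$ is nonzero.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:omega} gives natural equivalences
\[
 \M_n(R_{n+1}^{\dbl})\simeq\M_n\bigl((\Omega R_{n+2})^{\dbl}\bigr)\simeq\Omega\M_{n+1}(R_{n+2}^{\dbl}).
\]
These define a functor to the sequential limit. The morphisms $\operatorname{ch}_n$ are given by
Theorem~\ref{thm:trace}. They are unital, which proves the last assertion.
\end{proof}

For $\kappa=\aleph_1$, the same argument with $\M_n^{\fin}$ defines an endofunctor $\KK_{\mathrm{St}}^{\fin}$.

\subsection{Examples}

\begin{example}
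Let $\kappa=\aleph_1$, and let $\mathcal E$ be rigid. Put $R_0=\Omega\mathcal E$, $R_1=\mathcal E$, and
$R_{r+1}=\Mod_{R_r}(\kPr r)$ for $r\geq1$. Proposition~\ref{prop:rigid} gives
\[
 \KK_{\mathrm{St}}(\mathbf R)_0\simeq\KK_{\mathrm{St}}^{\fin}(\mathbf R)_0\simeq\KK^{\mathrm{cont}}(\mathcal E),
 \qquad\KK_{\mathrm{St}}^{\fin}(\mathbf R)_1\simeq\Mloc_{\mathcal E}.
\]
Thus the nonconnective K-theory of a commutative ring spectrum and its category of localizing motives are the first
two terms of a Stefanich ring.
\end{example}

\begin{example}
In the preceding example, take $\mathcal E=\operatorname{QCoh}(X)$ for a quasi-compact quasi-separated scheme $X$. A
quasi-compact open immersion $j:X'\to X$ gives an $\aleph_1$-compact idempotent $\mathcal O_X\to j_*\mathcal O_{X'}$.
By Theorem~\ref{thm:classification}, it determines a Verdier sequence of $R_{n+1}^{\dbl}$ with middle term the unit,
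for every $n\geq1$. So it gives an exact sequence in every $\KK_{\mathrm{St}}(\mathbf R)_n$. In the tower with
$\kappa=\omega$, the corresponding exact sequence exists only if $j_*\mathcal O_{X'}$ is perfect, that is, only if
$X'$ is also closed.
\end{example}

\subsection{Further directions}

Three points remain open here. We have constructed the Chern characters one height at a time, and have not shown that
they assemble into a morphism of Stefanich rings. The motives depend on the cardinal $\kappa$, and
Section~\ref{sec:rigid} imposes continuity only on the top Hom categories. We do not know a mapping formula for
invariants that preserve filtered colimits at every level. Finally, for $n\geq2$ the additive and localizing theories
use different classes of morphisms, and we have not constructed a comparison functor between them.

\end{document}
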